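\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{org}{Organization}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\intg}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trans}{trans}

\begin{document}

\title{$SU(2)$-averse knots with semiprime limit slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sivek and Zentner conjectured that a nontrivial knot in $S^3$ with infinitely many $SU(2)$-cyclic surgeries is a torus knot. We prove this for small knots whose limit slope is twice a prime. If the limit slope of a small knot is a product $ab$ of two primes, we show that the knot has the instanton knot homology of $T_{a,b}$, and that each of its $SU(2)$-cyclic slopes is also $SU(2)$-cyclic for $T_{a,b}$. The proof combines Li--Ye's description of instanton L-space knots with a rigidity property of their Alexander polynomials and the equality case of the Milnor--Wood inequality. The general conjecture is not settled here.
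\end{abstract}
\maketitle

\section{Introduction}

One of the main uses of surgery formulae in instanton theory \cite{LYlarge,LYintegral} is to find irreducible $SU(2)$ representations of Dehn surgeries. A slope on a knot $K\subset S^3$ is called \textbf{$SU(2)$-cyclic} if the surgered manifold has no such representation. A nontrivial knot with infinitely many of these slopes is called \textbf{$SU(2)$-averse}. Sivek--Zentner \cite{SZ} showed that the slopes then accumulate at a single rational number $r(K)$, the \textbf{limit slope}. The torus knot $T_{a,b}$ is $SU(2)$-averse with limit slope $ab$, and they expected no other examples.

\begin{conj}[\cite{SZ}]\label{conj: SZ}
Every $SU(2)$-averse knot is a torus knot.
\end{conj}

Let us first review what is known. In \cite{SZ}, the conjecture was verified for algebraic knots, for alternating Montesinos knots with at most three rational tangles, and for knots with at most $11$ crossings. By Baldwin--Sivek \cite{BS}, an $SU(2)$-averse knot is fibered. By the large surgery formula of Li--Ye \cite{LYlarge}, the nonzero coefficients of its Alexander polynomial are $\pm1$ and alternate in sign. These two conclusions hold for all knots with an instanton L-space surgery, so they do not single out torus knots.

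A knot is \textbf{small} if its complement contains no closed essential surface. For a small $SU(2)$-averse knot, $r(K)$ is an integer and $|r(K)|\ge 6$ \cite{SZ}. In this paper we ask to what extent this integer determines the knot. After taking the mirror, we may assume it is positive. Our main results are the following.

\begin{thm}\label{thm: semiprime}
Suppose $K\subset S^3$ is a small $SU(2)$-averse knot with $r(K)>0$. Then $r(K)$ is not a prime power. If $r(K)=ab$ for primes $a<b$, then the following hold.
\begin{enumerate}
\item The knots $K$ and $T_{a,b}$ have the same Alexander polynomial and the same genus, and their instanton knot homologies have the same dimension in each Alexander grading.
\item Every $SU(2)$-cyclic slope of $K$ is an $SU(2)$-cyclic slope of $T_{a,b}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm: twice a prime}
Suppose $K\subset S^3$ is a small $SU(2)$-averse knot and $r(K)=2b$ for a prime $b$. Then $K=T_{2,b}$.
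\end{thm}

In particular, the trefoils are the only small knots attaining the bound $|r(K)|\ge 6$.

\begin{rem}\label{rem: limits}
These results fall well short of Conjecture \ref{conj: SZ}. Smallness is needed to control ideal points of the character variety. If $r(K)$ has three or more prime factors, counted with multiplicity, then our argument does not determine which cyclotomic polynomials divide the Alexander polynomial. For $a>2$ we do not identify the knot itself; Remark \ref{rem: other side} explains what is missing.
\end{rem}

The proof has two steps. First, every point of the unit circle at which the Alexander polynomial changes sign must be an $r(K)$-th root of unity. We show that for $r(K)=ab$ only one polynomial of the form given by Li--Ye has this property. This is the new ingredient. Second, we follow the real curves of characters that branch off the abelian ones at the roots. In one direction they consist of $SU(2)$ characters, and the Chern--Simons invariant tells us where they end. In the other direction they consist of $SL_2(\mathbb{R})$ characters, and for $a=2$ one of them reaches a Fuchsian representation of the fiber. The method of tracking translation numbers along such curves is due to Culler--Dunfield \cite{CD}.

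\begin{org}
In Section \ref{sec: setup}, we fix notations and state the results that we quote. In Section \ref{sec: polynomial}, we determine the Alexander polynomial. In Section \ref{sec: curves}, we study the real curves and finish the proofs of both theorems.
\end{org}

\section{Basic setup}\label{sec: setup}

\subsection{Conventions}
For a knot $K\subset S^3$, we write $\pi_K$ for the knot group, $\mu$ and $\lambda$ for the meridian and the Seifert longitude, and $g$ for the genus. We normalize the Alexander polynomial so that $\Delta_K\in\intg[t]$, $\Delta_K(0)\neq0$ and $\Delta_K(1)=1$. We write $\Phi_d$ for the $d$-th cyclotomic polynomial. Recall that $\Phi_d(1)=p$ when $d>1$ is a power of the prime $p$. Hence we have the following fact.
\begin{equation}\label{eq: prime powers}
\text{If $f\in\intg[t]$ and $f(1)=1$, then no root of unity of prime power order is a root of $f$.}
\end{equation}

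Let $X(K)$ be the $SL_2(\mathbb{C})$ character variety of $\pi_K$. For $x\in\mathbb{R}$, define
$$D(x)=\diag(e^{i\pi x},e^{-i\pi x}).$$
Let $\theta_x$ be the abelian representation with $\theta_x(\mu)=D(x)$, and let $\chi_x$ be its character.

\subsection{$SU(2)$-averse knots}

\begin{thm}[\cite{SZ,BS}]\label{thm: SZ}
Suppose $K$ is a small $SU(2)$-averse knot. Then $K$ is fibered and has a nontrivial instanton L-space surgery. The limit slope $r$ is an integer with $|r|>2g-1$. All but finitely many conjugacy classes of irreducible representations $\rho:\pi_K\to SU(2)$ satisfy $\rho(\mu^r\lambda)=\pm I$.
\end{thm}

\begin{thm}[\cite{LYlarge}]\label{thm: LY}
Suppose $K$ has a nontrivial instanton L-space surgery. Then $KHI(S^3,K)$ has dimension at most one in each Alexander grading, and the nonzero coefficients of $\Delta_K$ are $\pm1$ and alternate in sign.
\end{thm}

The graded Euler characteristic of $KHI(S^3,K)$ is the symmetrized Alexander polynomial up to sign. So for the knots in Theorem \ref{thm: LY}, which include torus knots, the polynomial determines the dimension in each grading.

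\subsection{Deformations of abelian representations}

\begin{thm}\label{thm: deformation}
Suppose $K\subset S^3$ is a knot and $0<x<1$.
\begin{enumerate}
\item {\rm(\cite[Section 6]{CCGLS})} Suppose a reducible character lies on a component of $X(K)$ containing an irreducible character. Then the square of an eigenvalue of $\mu$ at this character is a root of $\Delta_K$.
\item {\rm(\cite{Herald,HK})} If $e^{2\pi ix}$ is a root of $\Delta_K$ of odd multiplicity, then $\theta_x$ is a limit of irreducible $SU(2)$ representations.
\item {\rm(\cite{HPS})} If $e^{2\pi ix}$ is a simple root, then $\chi_x$ lies on exactly one component $C$ of $X(K)$ containing an irreducible character. It is a curve, and it is smooth at $\chi_x$. Near $\chi_x$, the real points of $C$ form an arc. On one side of $\chi_x$ they are irreducible $SU(2)$ characters, and on the other side they are irreducible $SL_2(\mathbb{R})$ characters.
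\end{enumerate}
\end{thm}

We also need the Kirk--Klassen formula for the Chern--Simons invariant. We state only the case where the ambient manifold is $S^3$, in our normalization.

\begin{thm}[{\cite[Theorem 4.2]{KK}}]\label{thm: KK}
Suppose $\rho_s:\pi_K\to SU(2)$ is a piecewise smooth path that starts and ends at the trivial representation. Suppose $\rho_s(\mu)=D(x(s))$ and $\rho_s(\lambda)=D(y(s))$ for piecewise smooth real functions $x$ and $y$. Then $\frac12\int y\,dx\in\intg$.
\end{thm}

\subsection{Translation numbers}
We identify $SL_2(\mathbb{R})$ with its conjugate $SU(1,1)$, which contains the matrices $D(x)$. Let $\widetilde G$ be its universal cover. The translation number $\trans:\widetilde G\to\mathbb{R}$ is continuous and conjugation invariant. We normalize it to take the value $x$ on the lift of $D(x)$ along the one-parameter subgroup $D$.

Suppose $\rho:\pi_K\to SU(1,1)$ is a representation. It lifts to $\widetilde G$ because the knot complement has vanishing second cohomology. Since $\lambda$ is a product of commutators, its image under the lift is independent of the lift and depends continuously on $\rho$. We write $y(\rho)$ for the translation number of this image. Conjugation by $PGL_2(\mathbb{R})$ changes $y(\rho)$ at most by a sign.

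\begin{thm}[\cite{Wood,Goldman,BIW}]\label{thm: MW}
Suppose $F$ is a Seifert surface of $K$ of genus $g\ge1$. Then $|y(\rho)|\le 2g-1$. If equality holds, then the induced map $\pi_1(F)\to PSL_2(\mathbb{R})$ is injective with discrete image.
\end{thm}

\section{The Alexander polynomial}\label{sec: polynomial}

\subsection{Algebraic lemmas}

\begin{defn}
A polynomial $f\in\intg[t]$ is a \textbf{staircase polynomial} if it is palindromic and
$$\frac{f(t)}{1-t}=\sum_{s\in S}t^s$$
for a set $S\subset\intg_{\ge0}$ that contains $0$ and has finite complement.
\end{defn}

For such a polynomial we have $f(0)=f(1)=1$, all coefficients lie in $\{0,\pm1\}$, and $S$ contains every integer $s\ge\deg f$. The degree is even, because a palindromic integer polynomial of odd degree takes an even value at $1$. The polynomials in Theorem \ref{thm: LY} are staircase polynomials.

\begin{lem}\label{lem: sign change}
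A nonconstant staircase polynomial has a root of odd multiplicity on the unit circle.
\end{lem}
\begin{proof}
Write $\deg f=2h$ and
$$e^{-ih\phi}f(e^{i\phi})=c_0+2\sum_{j=1}^hc_j\cos j\phi,$$
where $c_h=1$ and $c_0\le1$. This real function equals $1$ at $\phi=0$. If it has no zero of odd multiplicity, then it is nonnegative. But the mean value of its product with $1-\cos h\phi$ is $c_0-c_h\le0$, which is a contradiction.
\end{proof}

For coprime integers $1<a<b$, we write
$$\Delta_{a,b}(t)=\frac{(1-t)(1-t^{ab})}{(1-t^a)(1-t^b)}$$
for the Alexander polynomial of $T_{a,b}$. It is the staircase polynomial whose set is the semigroup $S_0$ generated by $a$ and $b$. Its roots are the $ab$-th roots of unity that are neither $a$-th nor $b$-th roots of unity, and they are simple.

The next lemma says that a staircase multiple of $\Delta_{a,b}$ of low degree has the form of the Alexander polynomial of a cable.

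\begin{lem}\label{lem: cable form}
Suppose $1<a<b$ are coprime. Suppose $f$ is a staircase polynomial of degree at most $ab$ that is divisible by $\Delta_{a,b}$. Then
$$f(t)=\Delta_{a,b}(t)\,J(t^a)$$
for a staircase polynomial $J$.
\end{lem}
\begin{proof}
Let $S$ be the set associated to $f$, and let $\delta=1_S-1_{S_0}$ be the difference of the indicator functions. It is supported in $\{0,\dots,ab-1\}$, and we regard it as a function on $\intg/ab$. We have
\begin{equation}\label{eq: difference}
\sum_{n=0}^{ab-1}\delta(n)t^n=\frac{f(t)-\Delta_{a,b}(t)}{1-t}.
\end{equation}
This polynomial vanishes at all roots of $\Delta_{a,b}$. So the Fourier transform of $\delta$ is supported on characters of order dividing $a$ or $b$. Hence there are functions $u$ of period $a$ and $v$ of period $b$ such that $\delta=u+v$. Since $\delta(0)=0$, we may assume $u(0)=v(0)=0$.

On $S_0$ the function $\delta$ takes values in $\{0,-1\}$, and outside $S_0$ it takes values in $\{0,1\}$. The multiples of $b$ in $[0,ab)$ lie in $S_0$ and represent all classes modulo $a$, and $v$ vanishes on them. Thus $u$ takes values in $\{0,-1\}$. The same holds for $v$. For $0<n<a$ we have $n\notin S_0$, so $u(n)+v(n)\ge0$, and then $u(n)=0$. We conclude that $u=0$ and $\delta=v$.

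Define
$$G=\{j\in\{0,\dots,b-1\}~|~v(ja)=-1\}.$$
Note that $0\notin G$. Suppose $j\in G$. Then every $n\in[0,ab)$ congruent to $ja$ modulo $b$ has $\delta(n)=-1$, so it lies in $S_0$. The least element of $S_0$ in this congruence class is $ja$. Hence $ja<b$, and the integers in question are $ja+kb$ for $0\le k<a$. Now (\ref{eq: difference}) becomes
$$\frac{f(t)}{1-t}=\frac{1-t^{ab}}{1-t^b}\bigg(\frac{1}{1-t^a}-\sum_{j\in G}t^{ja}\bigg).$$
So the desired identity holds with
$$J(z)=(1-z)\sum_{j\ge0,\ j\notin G}z^j.$$
Finally, $J$ is palindromic because $f$ and $\Delta_{a,b}$ are.
\end{proof}

\begin{prop}\label{prop: rigidity}
Suppose $f$ is a nonconstant staircase polynomial, and $r$ is a positive integer with $\deg f\le r$. Suppose every root of $f$ of odd multiplicity on the unit circle is an $r$-th root of unity. Then $r$ is not a prime power. If $r=ab$ for primes $a<b$, then $f=\Delta_{a,b}$.
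\end{prop}
\begin{proof}
By Lemma \ref{lem: sign change}, some $r$-th root of unity is a root of $f$. By (\ref{eq: prime powers}) and $f(1)=1$, its order is divisible by two distinct primes. This proves the first statement.

If $r=ab$, then this order is $ab$. Hence $f$ is divisible by $\Phi_{ab}=\Delta_{a,b}$, and Lemma \ref{lem: cable form} gives $f(t)=\Delta_{a,b}(t)J(t^a)$. Suppose $J$ is nonconstant. By Lemma \ref{lem: sign change}, it has a root $z$ of odd multiplicity on the unit circle. Pick $t$ with $t^a=z$. Then $t$ is either a root of $\Delta_{a,b}$ or a root of $f$ of odd multiplicity. In both cases $t^{ab}=1$, so $z^b=1$. This contradicts (\ref{eq: prime powers}) and $J(1)=1$.
\end{proof}

\subsection{Application to $SU(2)$-averse knots}
From now on, $K$ is a small $SU(2)$-averse knot and $r=r(K)>0$.

\begin{lem}\label{lem: roots of unity}
Every root of $\Delta_K$ of odd multiplicity on the unit circle is an $r$-th root of unity.
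\end{lem}
\begin{proof}
Write the root as $e^{2\pi ix}$ with $0<x<1$. By Theorem \ref{thm: deformation} (2), $\theta_x$ is the limit of a sequence of irreducible $SU(2)$ representations. A conjugacy class in $\operatorname{Hom}(\pi_K,SU(2))$ is compact, so each class occurs only finitely often in the sequence. By Theorem \ref{thm: SZ}, all but finitely many terms send $\mu^r\lambda$ to $\pm I$. Hence $D(rx)=\theta_x(\mu^r\lambda)=\pm I$, \textit{i.e.}, $rx\in\intg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: semiprime}, except part (2)]
By Theorem \ref{thm: SZ} and Theorem \ref{thm: LY}, $\Delta_K$ is a staircase polynomial of degree $2g$, and $0<2g\le r$. By Lemma \ref{lem: roots of unity}, we can apply Proposition \ref{prop: rigidity}. So $r$ is not a prime power, and $\Delta_K=\Delta_{a,b}$ if $r=ab$. Both $K$ and $T_{a,b}$ are fibered, so their genera agree. The statement about $KHI$ follows from the observation after Theorem \ref{thm: LY}.
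\end{proof}

\section{Real curves of characters}\label{sec: curves}

\subsection{Characters with elliptic meridian}
Let $X_e$ be the set of real-valued characters $\chi$ of $\pi_K$ with $|\chi(\mu)|<2$. Define $x(\chi)\in(0,1)$ by $\chi(\mu)=2\cos\pi x(\chi)$. If $\rho$ has character $\chi$ and $\rho(\mu)=D(x)$, then the upper left entry of $\rho(\gamma)$ is
$$A_\gamma(\chi)=\frac{\chi(\mu\gamma)-e^{-i\pi x}\chi(\gamma)}{2i\sin\pi x}.$$
This is a continuous function on $X_e$.

Every $\chi\in X_e$ is the character of a representation into $SU(2)$ or $SU(1,1)$ \cite[Proposition III.1.1]{MS}, and we can arrange $\rho(\mu)=D(x)$ after conjugation. We call such a representation \textbf{normalized}. Its off-diagonal entries at $\gamma$ have squared modulus $1-|A_\gamma|^2$ in the first case and $|A_\gamma|^2-1$ in the second case. Hence $X_e$ is the union of the two closed subsets
$$X_c=\{\chi~|~|A_\gamma(\chi)|\le1\text{ for all }\gamma\}\quad\text{and}\quad X_s=\{\chi~|~|A_\gamma(\chi)|\ge1\text{ for all }\gamma\}.$$
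They consist of the $SU(2)$ characters and the $SU(1,1)$ characters, respectively. Their intersection consists of the reducible characters $\chi_x$.

For $\chi\in X_s$, a normalized $SU(1,1)$ representation $\rho$ with character $\chi$ is unique up to conjugation by the matrices $D(s)$. So we can define $y(\chi)=y(\rho)$.

\begin{lem}\label{lem: continuity}
The function $y:X_s\to\mathbb{R}$ is continuous, vanishes at reducible characters, and satisfies $A_\lambda=e^{i\pi y}$.
\end{lem}
\begin{proof}
Suppose $\chi_k\to\chi$ in $X_s$. The entries of the normalized representations are bounded by the numbers $|A_\gamma(\chi_k)|$. So every subsequence of these representations has a further subsequence that converges to a normalized representation with character $\chi$. This proves the continuity. The second statement holds because $\theta_x$ has an abelian lift. The third holds because $\rho(\lambda)$ commutes with $D(x)$ and hence is diagonal.
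\end{proof}

\subsection{The two arcs at a simple root}
Suppose $e^{2\pi in/r}$ is a simple root of $\Delta_K$, where $0<n<r$. Let $C$ be the curve through $\chi_{n/r}$ given by Theorem \ref{thm: deformation} (3). By uniqueness, it is invariant under complex conjugation. It contains infinitely many irreducible $SU(2)$ characters, so Theorem \ref{thm: SZ} implies that $\chi(\mu^r\lambda)$ is constant on $C$ and equal to $\pm2$.

Let $\widetilde C$ be the smooth projective model of $C$. The function $\chi(\mu)$ has a pole at every ideal point. Otherwise the traces of $\mu$ and $\mu^r\lambda$ would both be finite there. Then the ideal point would give a closed essential surface \cite[Section 1.3]{CGLS}, contradicting the smallness of $K$.

Let $O$ be the component of the real locus of $\widetilde C$ that passes through $\chi_{n/r}$. It is a circle, and only one of its points lies over $\chi_{n/r}$. There are finitely many reducible characters on $C$ by Theorem \ref{thm: deformation} (1). Starting at $\chi_{n/r}$, travel along $O$ in either direction, and stop at the first point where the character is reducible or $|\chi(\mu)|=2$. By the previous paragraph, no ideal point is met. The interior of each arc is a connected set of irreducible characters in $X_e$, so it lies entirely in $X_c$ or entirely in $X_s$. We call the two arcs the \textbf{compact arc} and the \textbf{split arc}, respectively. Neither arc returns to $\chi_{n/r}$, because it would have to arrive through the initial part of the other.

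\begin{prop}\label{prop: compact arc}
The compact arc ends at $\chi_{n'/r}$ for an integer $n'\ne n$ such that $0<n'<r$, $\Delta_K(e^{2\pi in'/r})=0$, and
$$n'^2\equiv n^2\pmod{4r}.$$
For every $x$ strictly between $n/r$ and $n'/r$, there is an irreducible representation $\rho:\pi_K\to SU(2)$ with
$$\rho(\mu)=D(x)\quad\text{and}\quad\rho(\lambda)=D(n-rx).$$
\end{prop}
\begin{proof}
By the compactness of $SU(2)$, the endpoint is an $SU(2)$ character. If it satisfies $|\chi(\mu)|=2$, then it is central, since $\mu$ normally generates $\pi_K$. This is impossible by Theorem \ref{thm: deformation} (1) and $\Delta_K(1)=1$. So the endpoint is $\chi_{x'}$ for some $x'\in(0,1)$ with $x'\ne n/r$, and $e^{2\pi ix'}$ is a root of $\Delta_K$.

The arc is semialgebraic, and normalized representations with the same character are conjugate by diagonal matrices. Hence it lifts to a piecewise smooth path of normalized $SU(2)$ representations from $\theta_{n/r}$ to $\theta_{x'}$. Write $\rho(\lambda)=D(y)$ along the path, where $y$ is continuous and starts at $0$. Since $\rho(\mu^r\lambda)=\pm I$, the function $rx+y$ is integer-valued and hence equal to $n$. At the endpoint we have $\rho(\lambda)=I$, so $y=-2l$ for an integer $l$. Thus $x'=n'/r$, where $n'=n+2l$. The last statement now follows from the intermediate value theorem.

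We extend the path at both ends by abelian representations, so that it becomes a loop based at the trivial representation. In the $(x,y)$-plane, it runs along straight lines through the points
$$(0,0),\quad (n/r,0),\quad (n'/r,-2l),\quad (0,-2l).$$
Therefore
$$\frac12\int y\,dx=\frac12\bigg(-\frac{l(n'-n)}{r}+\frac{2ln'}{r}\bigg)=\frac{n'^2-n^2}{4r}.$$
This is an integer by Theorem \ref{thm: KK}.
\end{proof}

\begin{prop}\label{prop: split arc}
There is a representation $\rho:\pi_K\to SU(1,1)$ with $|y(\rho)|\in\{n,r-n\}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem: continuity} and $\chi(\mu^r\lambda)=\pm2$, the function $rx+y$ is continuous and integer-valued on the part of the split arc in $X_e$. So it is equal to $n$. If the arc ended at a reducible character in $X_e$, then we would have $y=0$ and $x=n/r$ there. This means that the arc returns to $\chi_{n/r}$, which is impossible.

Hence the arc ends at a character $\chi_\infty$ with $|\chi_\infty(\mu)|=2$. As we approach it, $x$ tends to $0$ or $1$, so $y$ tends to $n$ or $n-r$. By Theorem \ref{thm: deformation} (1), $\chi_\infty$ is irreducible. It is real, and it is not an $SU(2)$ character by the first paragraph of the previous proof. So it is the character of a representation $\rho$ into $SU(1,1)$. Near an irreducible representation, the map from $\operatorname{Hom}(\pi_K,SL_2(\mathbb{R}))$ to the set of real characters is open. Hence $\rho$ is a limit of representations whose characters lie on the split arc. The result follows from the continuity of $|y|$.
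\end{proof}

\subsection{Proofs of the main theorems}
Suppose $r=ab$ for primes $a<b$. By Section \ref{sec: polynomial}, we have $\Delta_K=\Phi_{ab}$. Its roots are the numbers $e^{2\pi in/r}$ with $n$ coprime to $r$, and they are all simple.

\begin{proof}[Proof of Theorem \ref{thm: semiprime} (2)]
Fix $n\in(0,r)$ coprime to $r$. We claim that there is exactly one $n'\in(0,r)$ with $n'\ne n$ and $n'^2\equiv n^2\pmod{4r}$. If $a=2$, then the congruence means that $n'$ is odd and $n'\equiv\pm n\pmod b$, so $n'=r-n$. If $a$ is odd, then $n^2$ has four square roots modulo $r$. They come in pairs $\{m,r-m\}$ of opposite parity, so exactly two of them have the parity of $n$. This proves the claim.

Thus the segments in the $(x,y)$-plane given by Proposition \ref{prop: compact arc} depend only on $a$ and $b$. The torus knot $T_{a,b}$ is small and $SU(2)$-averse with limit slope $ab$, so the same segments arise for it. By Klassen \cite[Theorem 1]{Klassen}, its irreducible $SU(2)$ characters form disjoint open arcs, each of which limits on two reducible characters. The meridional trace is strictly monotone on each arc. So every irreducible $SU(2)$ representation of the group of $T_{a,b}$ has its peripheral values on one of these open segments.

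By Proposition \ref{prop: compact arc}, the same peripheral values are taken by an irreducible $SU(2)$ representation of $\pi_K$. If the first representation kills $\mu^p\lambda^q$, then so does the second. Hence a slope that is not $SU(2)$-cyclic for $T_{a,b}$ is not $SU(2)$-cyclic for $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: twice a prime}]
Since $r\ge6$, the prime $b$ is odd. By Theorem \ref{thm: semiprime} (1), we have $2g-1=b-2$. We apply Proposition \ref{prop: split arc} with $n=b-2$, which is coprime to $r=2b$. We obtain a representation $\rho$ with $|y(\rho)|\in\{2g-1,2g+3\}$. By Theorem \ref{thm: MW}, the first value must occur. So the induced representation $\bar\rho:\pi_K\to PSL_2(\mathbb{R})$ maps the fundamental group of the fiber $F$ isomorphically onto a discrete group $\Gamma$.

The group $\Gamma$ is finitely generated, non-elementary and Fuchsian, so it has finite index in its normalizer in $PSL_2(\mathbb{R})$. Since $\pi_1(F)$ is normal in $\pi_K$, the element $\bar\rho(\mu)$ normalizes $\Gamma$. Hence there exist $k>0$ and $\gamma\in\pi_1(F)$ such that $z=\mu^k\gamma$ lies in $\ker\bar\rho$.

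The normal subgroups $\ker\bar\rho$ and $\pi_1(F)$ intersect trivially. So $\ker\bar\rho$ injects into the abelian group $\pi_K/\pi_1(F)\cong\intg$, and any commutator with $z$ is trivial. Thus $z$ is a nontrivial central element of $\pi_K$. By Burde--Zieschang \cite{BZ}, $K$ is a torus knot. The only torus knot with limit slope $2b$ is $T_{2,b}$.
\end{proof}

\begin{rem}\label{rem: other side}
For general $a$, we have $2g-1=r-(a+b)$. Proposition \ref{prop: split arc} with $n=2g-1$ gives $|y(\rho)|\in\{2g-1,a+b\}$. In the first case, the above proof shows that $K=T_{a,b}$. When $a\ge3$ we have $a+b\le2g-1$, except for $(a,b)=(3,5)$, so Theorem \ref{thm: MW} no longer rules out the second case. For $(a,b)=(3,5)$ we have $a+b=8>7=2g-1$, and hence $K=T_{3,5}$. For the remaining pairs, we do not know how to exclude the second case.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} J. A. Baldwin and S. Sivek, \textit{Instantons and L-space surgeries}, J. Eur. Math. Soc. 25 (2023).

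\bibitem{BZ} G. Burde and H. Zieschang, \textit{Eine Kennzeichnung der Torusknoten}, Math. Ann. 167 (1966).

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \textit{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010).

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \textit{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994).

\bibitem{CD} M. Culler and N. M. Dunfield, \textit{Orderability and Dehn filling}, Geom. Topol. 22 (2018).

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \textit{Dehn surgery on knots}, Ann. of Math. 125 (1987).

\bibitem{Goldman} W. M. Goldman, \textit{Topological components of spaces of representations}, Invent. Math. 93 (1988).

\bibitem{Herald} C. M. Herald, \textit{Existence of irreducible representations for knot complements with nonconstant equivariant signature}, Math. Ann. 309 (1997).

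\bibitem{HK} M. Heusener and J. Kroll, \textit{Deforming abelian $SU(2)$-representations of knot groups}, Comment. Math. Helv. 73 (1998).

\bibitem{HPS} M. Heusener, J. Porti and E. Su\'arez Peir\'o, \textit{Deformations of reducible representations of 3-manifold groups into $SL_2(\mathbb{C})$}, J. Reine Angew. Math. 530 (2001).

\bibitem{KK} P. Kirk and E. Klassen, \textit{Chern--Simons invariants of 3-manifolds and representation spaces of knot groups}, Math. Ann. 287 (1990).

\bibitem{Klassen} E. Klassen, \textit{Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. 326 (1991).

\bibitem{LYlarge} Z. Li and F. Ye, \textit{$SU(2)$ representations and a large surgery formula}, preprint (2021).

\bibitem{LYintegral} Z. Li and F. Ye, \textit{Knot surgery formulae for instanton Floer homology I: the main theorem}, preprint (2022).

\bibitem{MS} J. W. Morgan and P. B. Shalen, \textit{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984).

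\bibitem{SZ} S. Sivek and R. Zentner, \textit{$SU(2)$-cyclic surgeries and the pillowcase}, J. Differential Geom. 121 (2022); arXiv:1710.01957.

\bibitem{Wood} J. W. Wood, \textit{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971).

\end{thebibliography}

\end{document}
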